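\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{intthm}{Theorem}
\renewcommand{\theintthm}{\Alph{intthm}}
\newcommand{\mfS}{\mathfrak{S}}
\newcommand{\mbE}{\mathbb{E}}
\newcommand{\mcA}{\mathcal{A}}
\newcommand{\mcE}{\mathcal{E}}
\newcommand{\mcG}{\mathcal{G}}
\newcommand{\msX}{\mathscr{X}}
\newcommand{\msY}{\mathscr{Y}}

\begin{document}

\title[Exponential failure of Riemann existence]{Exponential failure of the Riemann existence theorem for tame covers in characteristic $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compare the number of tame covers of large degree of a punctured curve in a fixed characteristic $p$ with the corresponding number in characteristic zero. Suppose that the curve has genus $0$ or $1$ and Euler characteristic $-\chi<0$, and that $p$ exceeds an absolute constant. We prove that the ratio of the two numbers in degree $n$ is at most $\exp(-(1-p^{-1/25})\chi n/p)$ for all large $n$, wherever the punctures lie. In particular, only an exponentially small proportion of Belyi maps have good reduction at $p$, even among those whose ramification indices are all prime to $p$. The proof reduces the problem, by degeneration, to counting edge numberings on random trivalent graphs.
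\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Counting problem for tame covers}

Let $X$ be a smooth connected projective curve of genus $g$ over an algebraically closed field of characteristic $p>2$. Remove $r\geq 1$ points, and suppose that $U:=X\setminus\{x_1,\dots,x_r\}$ satisfies $\chi:=2g-2+r>0$. The tame covers of $U$ of degree $n$ are counted by
\[
h_n(U):=\sharp\,\mathrm{Hom}(\pi_1^{\mathrm{t}}(U),\mfS_n),
\]
where $\pi_1^{\mathrm t}$ is the tame fundamental group. In characteristic zero, the Riemann existence theorem gives the value $(n!)^{\chi+1}$. Grothendieck's specialization theorem \cite[Exp.~XIII]{SGA1} shows that $h_n(U)\leq (n!)^{\chi+1}$, with equality for $n<p$. It is a basic problem to determine how many covers are lost when $n\geq p$.

Exact counts have been obtained in special situations. Osserman \cite{Oss} treated rational functions with a single ramification point over each branch point. Raynaud \cite{Ray} and Wewers \cite{Wew2} analyzed three-point covers whose monodromy group has a Sylow $p$-subgroup of order $p$, and Bouw and Osserman \cite{BoOs} used this theory to count certain covers of degree $p$. For constructions of tame covers with symmetric or alternating monodromy, see \cite{BBCL}. In large degree, the only general saving known to us comes from tameness itself: the local monodromies must have order prime to $p$. The proportion of such permutations is of order $n^{-1/p}$ \cite{ErTu}, so this saving is polynomial in $n$.

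Our starting point is the work of Kondo and Wakabayashi \cite{KoWa} (see also \cite{Zha}). They computed the degree of Frobenius pull-back on rank two bundles by passing to a totally degenerate curve and counting edge numberings on its dual graph. Bundles fixed by Frobenius pull-back correspond to \'etale covers \cite{LaSt}, and one may ask what a degeneration of this kind says about covers of unbounded degree. The following theorem is our main result.

\begin{intthm}[cf. Theorem \ref{ThMain}]\label{ThA}
There is an absolute constant $p_0$ with the following property. If $p\geq p_0$ and $g\leq 1$, then
\[
h_n(U)\leq \exp\Big(-(1-p^{-1/25})\cdot\frac{\chi n}{p}\Big)\cdot (n!)^{\chi+1}
\]
for all $n$ larger than a bound depending only on $p$ and $r$.
\end{intthm}

Thus there is a global obstruction to the existence of tame covers which excludes all but an exponentially small proportion of the candidates. For instance, the proportion of Belyi maps of degree $n$ with good reduction at $p$ decays exponentially. This remains true for Belyi maps of degree prime to $p$ that are totally ramified over $0$, $1$, and $\infty$ (cf. Corollary \ref{CorMain}).

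The theorem is an upper bound only. We do not prove a matching lower bound, and we do not compute $p_0$. The argument does not apply to small primes or to genus $g\geq2$.

\subsection{Comparison with products of transpositions}

A permutation will be called {\bf regular} if none of its cycle lengths is divisible by $p$. For regular $\sigma,\sigma'\in\mfS_n$, put
\[
K(\sigma,\sigma'):=\begin{cases}\binom n2^{-1}&\text{if $\sigma^{-1}\sigma'$ is a transposition},\\ 0&\text{otherwise}.\end{cases}
\]
This symmetric matrix describes the random transposition walk, stopped when a cycle of length divisible by $p$ appears. Denote its operator norm by $\Lambda_n$. Let $\gamma_i\in\pi_1^{\mathrm t}(U)$ be a generator of an inertia group at $x_i$.

\begin{intthm}[cf. Theorem \ref{ThComp}]\label{ThB}
Suppose that $p>2$ and $g\leq1$. For all integers $m_1,\dots,m_\chi\geq2$, we have
\[
\sum_{\rho:\,\pi_1^{\mathrm t}(U)\to\mfS_n}\ \prod_{i=1}^{\chi}K^{m_i}(1,\rho(\gamma_i))\leq P(n)\cdot n!\cdot\Lambda_n^{m_1+\dots+m_\chi},
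\]
where $P(n)$ is the number of partitions of $n$.
\end{intthm}

To prove this, we split the branch points $x_1,\dots,x_\chi$ into simple branch points and then degenerate the curve in a different direction, to a chain or a cycle of projective lines. In characteristic zero, the degeneration to a chain underlies the theory of tropical Hurwitz numbers \cite{CJM}. In characteristic $p$, one must exclude inseparable limits, i.e., prove \emph{good degeneration} in the sense of \cite{BoOs}. We do so by a maximum principle for the different. The use of the different, and of the exact differential forms attached to inseparable components, follows ideas in \cite{Wew2}, \cite{CTT}, and \cite{BrTe}.

\subsection{Asymptotics via edge numberings on trivalent graphs}

Theorem \ref{ThB} is useful because a walk starting at the identity is exponentially more likely to stay regular than the decay rate $\Lambda_n$ suggests. Put
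\begin{equation}\label{EqLambda}
\Lambda:=\exp\Big(-\frac{\log 4}{p}+p^{-5/4}\Big).
\end{equation}

\begin{intthm}[cf. Theorems \ref{ThNorm} and \ref{ThGreen}]\label{ThC}
Suppose that $p$ is sufficiently large and that $n$ is sufficiently large in terms of $p$. Then the following assertions hold:
\begin{itemize}
\item[(i)] $\Lambda_n\leq 1-\frac{\log4}{p}+O(p^{-4/3})<\Lambda$.
\item[(ii)] If $\sigma\in\mfS_n$ is regular and has at most $n/p^2$ cycles, then
\[
\sum_{m\geq0}\Lambda^{-m}K^m(1,\sigma)\geq\frac1{n!}\cdot\exp\Big((1-p^{-1/24})\cdot\frac np\Big).
\]
\end{itemize}
\end{intthm}

Assertion (i) is proved with characters. We use the eigenvalues of the walk \cite{DiSh} and the expansion of cycle counts exploited by Alon and Kozma \cite{AlKo}.

For assertion (ii), we couple the walk with a random graph, as in \cite{BeDu} and \cite{Sch}. The successive cuts and joins of the long cycles form a trivalent graph. The cycle lengths modulo $p$ give an edge numbering on it, and the walk stays regular exactly when no edge is numbered $0$. When the giant component has $\theta n$ points, we show that the probability of avoiding $0$ is at least about $\exp(-\kappa(\theta)/p)$ per step. Here
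\begin{equation}\label{Eqq}
q(x):=\frac{2x^2}{-\log(1-x)},\qquad \kappa(\theta):=\int_0^\theta\frac{q(x)}{x}\,dx,\qquad \kappa(1)=\log4 .
\end{equation}
The sum of $\kappa(1)-\kappa(\theta)$ over the evolution of the random graph is asymptotic to $n$. This is the origin of the exponent $n/p$.

\subsection{Notation and Conventions}

Homomorphisms from profinite groups are continuous. For $\sigma\in\mfS_n$, we write $[\sigma]$ for its conjugacy class, $\ell(\sigma)$ for its number of cycles, and $N_k(\sigma)$ for its number of cycles of length $k$. Fixed points count as cycles. We set $K^m(\pi,[\sigma]):=\sum_{\sigma'\in[\sigma]}K^m(\pi,\sigma')$. Multiplication by a transposition either \emph{joins} two cycles or \emph{cuts} one cycle in two.

The function $q(x)/x$ decreases from $2$ to $0$ on $[0,1]$. Hence $\kappa$ is increasing, concave, and $2$-Lipschitz.

From Section \ref{S3} on, $p$ is larger than a suitable absolute constant, and $n$ is sufficiently large in terms of $p$. The constants $C$ and those implied by $O(\cdot)$ are absolute. The symbol $o(1)$ denotes a quantity that tends to $0$ as $n\to\infty$ with $p$ fixed, uniformly in all other data.

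\section{Tame covers of degenerate curves}\label{S2}

In this section, we prove Theorem \ref{ThB} by comparing two degenerations of a generic pointed curve. Here $p$ is any odd prime.

\subsection{Admissible fundamental groups}

For a pointed stable curve $\msX_0$ over an algebraically closed field, denote by $\Pi(\msX_0)$ its admissible (or geometric Kummer \'etale) fundamental group. If $\msX_0$ is smooth, this is the tame fundamental group of the complement of the marked points. It is unchanged by extensions of the algebraically closed ground field. We use the following standard facts (cf. \cite{Moc1}, \cite{Sai}, \cite{Wew1}).

\begin{itemize}
\item[(a)] The group $\Pi(\msX_0)$ is the fundamental group of a graph of profinite groups. The vertex groups are the tame fundamental groups of the components with their nodes and marked points removed. The edge groups are the inertia groups at the nodes, which are procyclic of order prime to the characteristic.

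\item[(b)] Let $\msX$ be a pointed stable curve over a complete discrete valuation ring $R$ with algebraically closed residue field. Let $\msX_0$ be its special fiber and $\msX_1$ its geometric generic fiber, assumed smooth. There is a surjection $\Pi(\msX_1)\to\Pi(\msX_0)$ carrying the inertia groups of the marked points onto the corresponding inertia groups. If $R$ has characteristic zero, then $\Pi(\msX_1)$ is the completed topological fundamental group, and the vanishing cycles map into the inertia groups of the nodes.

\item[(c)] In the situation of (b), a tame cover of the generic fiber which is unramified over the generic points of $\msX_0$ comes from a $\Pi(\msX_0)$-set. This is the log purity theorem \cite[Theorem 3.3]{Moc2}. As usual, ``unramified'' includes separability of the residue field extensions.
\end{itemize}

Fix $g\in\{0,1\}$ and $m\geq2$. Consider a generic pointed curve of genus $g$ in characteristic $p$ with marked points $t_1,\dots,t_m$ and, if $g=0$, two further marked points $0,\infty$. Denote by
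\[
H_{g,m}
\]
the number of homomorphisms from its tame fundamental group to $\mfS_n$ that send an inertia generator at each $t_j$ to a transposition. No condition is imposed at $0$ and $\infty$.

The moduli stack of pointed stable curves is irreducible. Hence, after extending its ground field, every pointed stable curve of this type in characteristic $p$ is the special fiber of a family as in (b) whose generic fiber is such a generic curve.

\subsection{Degeneration of simply branched covers}

Let $\msX_0$ be a chain (if $g=0$) or a cycle (if $g=1$) of $m$ projective lines, the $j$-th of which carries $t_j$. If $g=0$, we place $0$ and $\infty$ on the first and last lines. Each line has two special points besides $t_j$, which we call its \emph{ends}. Choose a family $\msX/R$ in characteristic $p$ as above.

\begin{lemma}\label{LemMax}
Every homomorphism counted by $H_{g,m}$ factors through $\Pi(\msX_0)$.
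\end{lemma}

\begin{proof}
Let $Y$ be a connected component of the corresponding cover. Mark on $Y$ the ramification points above the $t_j$ and, if $g=0$, all points above $0$ and $\infty$. After a finite extension of $R$, the cover extends to a stable map $f:\msY\to\msX$. Thus $\msY$ is semistable, the marked points specialize to distinct smooth points of $\msY_0$, and every contracted smooth rational component has at least three special points.

The line bundle $\omega_{\msX/R}(0+\infty)$ (if $g=0$) or $\omega_{\msX/R}$ (if $g=1$) is trivial. Let $\omega$ be a generator. On $Y$, the form $f^*\omega$ has simple poles at the marked points above $0,\infty$ and simple zeros at the other marked points. It has no further zeros or poles.

The form $\omega$ is an eigenform of the Cartier operator, which commutes with separable pull-back. So there is a constant $h$ such that
\begin{equation}\label{EqCartier}
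(d/dx)^{p-1}u=-h\cdot u^p
\end{equation}
whenever $\omega=u\,dx$ or $f^*\omega=u\,dx$ for a separating function $x$. Evaluating at a generic point of $\msX_0$, where $u$ may be taken to be a unit, shows that $h\in R$.

Let $\varpi$ be a uniformizer of $R$. For a component $D$ of $\msY_0$, denote by $\delta(D)\geq0$ the order of $f^*\omega$ along $D$. Let $\omega_D$ be the reduction of $\varpi^{-\delta(D)}f^*\omega$, regarded as a rational form on the normalization of $D$. We claim that $\delta(D)=0$ for every $D$.

Suppose otherwise, and choose $D$ with $\delta(D)>0$ maximal. Take for $x$ a lift of a local parameter at any point of the normalization of $D$, and write $\omega_D=\bar u\,d\bar x$. Dividing \eqref{EqCartier} by $\varpi^{\delta(D)}$ and reducing gives $(d/d\bar x)^{p-1}\bar u=0$. Hence $\omega_D$ has no simple pole. In particular, $D$ carries no marked point above $0$ or $\infty$.

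Next consider a node $xy=\varpi^e$, with $x$ a parameter on the branch $D$ and $y$ a parameter on the other branch $D'$. No horizontal zero or pole passes through the node, so $f^*\omega$ is a unit times $\varpi^{\delta(D)}x^b\,dx/x$ for some $b\in\mathbb Z$. Then $\delta(D')=\delta(D)+be$, and $\omega_D$ has order $b-1$ there. Maximality gives $b\leq0$, and the preceding paragraph gives $b\neq0$. Thus $\omega_D$ has a pole of order at least $2$ at each of the $\nu$ branches of $D$ through nodes.

The image of $D$ lies in a single line, and there is at most one marked point above each $t_j$. So $\omega_D$ has at most one zero, and that zero is simple. If $g_D$ is the geometric genus of $D$, it follows that
\[
2g_D-2\leq 1-2\nu .
\]
In particular, $\nu\leq1$. If $D$ maps onto a line, then its points above the two ends are nodes or marked points above $0,\infty$; this forces $\nu\geq2$. If $D$ is contracted, then $\nu=1$ and $g_D=0$, and $D$ has at most two special points. Both cases are impossible, and the claim follows.

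For a component $D$ mapping onto a line, the equality $\delta(D)=0$ says that $f|_D$ is separable. Since $\msY_0$ is reduced, the cover is unramified over the generic points of $\msX_0$. The assertion now follows from (c).
\end{proof}

\begin{prop}\label{PropUpper}
We have $H_{g,m}\leq P(n)\cdot n!\cdot\binom n2^m\Lambda_n^m$.
\end{prop}

\begin{proof}
Lift $\msX_0$ to a family in characteristic zero with smooth generic fiber, and apply Lemma \ref{LemMax}, (a), and (b). If $g=0$, the homomorphisms in question inject into the set of sequences $\sigma_0,\dots,\sigma_m$ of regular permutations in which consecutive terms differ by a transposition. The number of these sequences is
\[
\tbinom n2^m\sum_{\sigma,\sigma'}K^m(\sigma,\sigma')\leq n!\cdot\tbinom n2^m\Lambda_n^m .
\]
If $g=1$, one must also specify $\beta\in\mfS_n$ with $\sigma_m=\beta\sigma_0\beta^{-1}$. The number of such data is $n!\binom n2^m$ times the trace of $K^m$ on class functions. This trace is at most $P(n)\Lambda_n^m$.
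\end{proof}

\subsection{Splitting a branch point}

Choose inertia generators $\gamma,\gamma',\gamma''$ of the tame fundamental group of $\mathbb P^1\setminus\{0,1,\infty\}$ in characteristic $p$ which generate this group and satisfy $\gamma\gamma'\gamma''=1$.

\begin{lemma}\label{LemThree}
Let $\tau$ be a transposition, and suppose that $\sigma$ and $\sigma\tau$ are regular. Then there is a homomorphism to $\mfS_n$ with $\gamma\mapsto\sigma$ and $\gamma'\mapsto\tau$.
\end{lemma}

\begin{proof}
By symmetry, we may assume that $\tau$ joins cycles of $\sigma$ of lengths $a$ and $b$. Since $p\nmid 2ab(a+b)$, a suitable multiple of $z^a(1-z)^b$ is a tame cover branched over $0,1,\infty$, with a single simple ramification point above $1$. Add a Kummer cover $z\mapsto z^c$ for each remaining cycle of $\sigma$, of length $c$. The monodromy of the resulting cover has the cycle types of $\sigma$, $\tau$, and $\sigma\tau$. These cycle types determine the pair $(\sigma,\tau)$ up to simultaneous conjugation.
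\end{proof}

\begin{thm}[cf. Theorem \ref{ThB}]\label{ThComp}
Suppose that $g\leq 1$. Let $m_1,\dots,m_\chi\geq2$, and put $m:=\sum_i m_i$. Then
\[
\sum_{\rho:\,\pi_1^{\mathrm t}(U)\to\mfS_n}\ \prod_{i=1}^{\chi}K^{m_i}(1,\rho(\gamma_i))\leq P(n)\cdot n!\cdot\Lambda_n^{m}.
\]
\end{thm}

\begin{proof}
For each $i\leq\chi$, attach to $X$ at $x_i$ a chain of $m_i-1$ lines, with two marked points on the last line and one on each of the others. If $g=0$, the two remaining points $x_{r-1},x_r$ play the roles of $0,\infty$. This gives a pointed stable curve $\msX'_0$ of the type used to define $H_{g,m}$.

Let $\rho$ be given. By (a), we can extend it to $\Pi(\msX'_0)$ one line at a time. Note that $K^j(1,\cdot)$ is a class function and that all generators of a cyclic subgroup of $\mfS_n$ are conjugate. Hence Lemma \ref{LemThree} and induction along the chains produce at least
\[
\prod_{i=1}^\chi\tbinom n2^{m_i}K^{m_i}(1,\rho(\gamma_i))
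\]
extensions with transpositions at all the new marked points. By (b), the total number of these extensions is at most $H_{g,m}$. The assertion follows from Proposition \ref{PropUpper}.
\end{proof}

\section{The norm of the restricted walk}\label{S3}

This section proves Theorem \ref{ThC}, (i). We test a top eigenfunction of $K$ against a function supported on permutations that are not regular.

\subsection{Cycle counts and characters}

We give real class functions on $\mfS_n$ the inner product for which the irreducible characters $\chi_\lambda$ are orthonormal. The unrestricted transposition walk acts on $\chi_\lambda$ by the scalar $1-\mcE(\lambda)$, where
\begin{equation}\label{EqEnergy}
\mcE(\lambda):=1-c(\lambda)\big/\tbinom n2\ \geq\ 1-\lambda_1/n
\end{equation}
and $c(\lambda)$ is the sum of the contents of $\lambda$ \cite{DiSh}. The inequality follows from $c(\lambda)\leq\sum_i\binom{\lambda_i}2\leq n(\lambda_1-1)/2$.

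For a class function $\psi$ on $\mfS_m$, let $\partial_k\psi$ be the class function on $\mfS_{m-k}$ obtained by adjoining a $k$-cycle to the argument. Then
\[
\langle kN_k\psi,\psi'\rangle=\langle\partial_k\psi,\partial_k\psi'\rangle .
\]
Call the integers $\lambda_i-i$ ($i\geq1$) the \emph{beads} of $\lambda$. By the Murnaghan--Nakayama rule \cite[Chapter I]{Mac}, $\partial_k\chi_\lambda$ is a signed sum over all ways of moving a bead down by $k$ to a vacant position. The sign is $-1$ raised to the number of beads passed. The adjoint of $\partial_k$ moves a bead up by $k$ in the same way. Moving a bead from $u-k$ to $u$ adds boxes with contents $u-k+1,\dots,u$.

Put $\delta:=p^{-2/3}$ and $d:=\lfloor\delta n\rfloor$. We call a partition {\bf thin} if it has at most $d$ boxes outside its first row. A class function is thin if it is a combination of characters of thin partitions.

\begin{lemma}\label{LemThin}
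Let $\psi$ be a thin class function on $\mfS_m$, and let $d<k\leq m-2d$. Then $\partial_k\psi$ is thin, and
\[
\langle kN_k\psi,\psi\rangle=\|\partial_k\psi\|^2=\|\psi\|^2 .
\]
\end{lemma}

\begin{proof}
In a thin partition, a hook of length $k>d$ starts in the first row, so there is at most one. Moreover, $\lambda_1-k\geq d\geq\lambda_2$. Hence $\partial_k\chi_\lambda=\chi_{(\lambda_1-k,\lambda_2,\dots)}$.
\end{proof}

\subsection{The upper bound}

\begin{thm}[cf. Theorem \ref{ThC}, (i)]\label{ThNorm}
We have $1-\Lambda_n\geq\frac{\log4}p-O(p^{-4/3})$.
\end{thm}

\begin{proof}
By the Perron--Frobenius theorem and averaging over conjugation, $K$ has an eigenfunction $\phi$ with eigenvalue $\Lambda_n$ which is a class function. Extend it by zero to $\mfS_n$, normalize it by $\|\phi\|=1$, and write $\phi=\sum a_\lambda\chi_\lambda$. Then
\[
1-\Lambda_n=\sum_\lambda\mcE(\lambda)\,a_\lambda^2 .
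\]
We may assume that this is at most $2/p$. By \eqref{EqEnergy}, the thin part $\psi$ of $\phi$ then satisfies $\|\psi\|^2\geq1-O(p^{-1/3})$.

Put $\varepsilon:=p^{-1/3}$. Below, $k$ runs over the multiples of $p$ in $[\varepsilon n,(1-\varepsilon)n]$. Set
\[
q_k:=q(k/n),\qquad F:=\sum_kq_kN_k,\qquad A:=\sum_k\frac{q_k}k=\frac{\log4+O(\varepsilon)}p .
\]
Note that $q_k/k\leq2/n$. Since $F$ vanishes on regular permutations, we have $\langle F\psi,\phi\rangle=0$.

We first expand $F\psi$. Let $\lambda$ be a thin partition of $n$, and put $D:=d+2$. Every integer $\leq-D$ is a bead of $\lambda$, and its only bead $\geq D$ is $b:=\lambda_1-1\geq n-D+1$. The function $kN_k\chi_\lambda$ is a signed sum of characters $\chi_\mu$. Here $\mu$ is obtained by moving $b$ to $b-k$, and then moving some bead $u-k$ to a vacant position $u$. The term $u=b$ is $+\chi_\lambda$. All other terms have $u\leq k+d$, and hence $\mu_1\leq(1-\varepsilon/2)n$. Consequently,
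\[
F\psi=A\psi+w,\qquad w=\sum_\mu w_\mu\chi_\mu,
\]
where only partitions $\mu$ with $\mu_1\leq(1-\varepsilon/2)n$ occur in $w$. These are not thin, and they satisfy $\mcE(\mu)\geq\varepsilon/2$.

Call a triple $(\lambda,k,u)$ \emph{principal} if $D\leq u\leq k-D$ and $u\not\equiv b\pmod p$. Every such triple gives a term of the expansion, and its partition $\mu$ arises from no other triple. Indeed, $\mu$ has exactly one vacancy $\leq-D$, namely $u-k$. It has exactly two beads $\geq D$, namely $u$ and $b-k$, of which only $u$ is congruent to this vacancy modulo $p$. Its beads between $-D$ and $D$ then determine $\lambda$.

Write $w=w'+w''$, where $w'$ is the sum of the principal terms. The two parts involve disjoint sets of characters. For given $\lambda$ and $k$, there are $k-O(\delta n)$ principal triples. Hence
\begin{equation}\label{Eqw1}
\|w'\|^2\geq\|\psi\|^2\sum_k\frac{q_k^2}k-O(\delta A).
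\end{equation}

We next bound $w''$. We have
\[
\|F\psi\|^2=\sum_k\frac{q_k}k\big\langle\partial_k\psi,\,(q_k+F)\,\partial_k\psi\big\rangle,
\]
where $F$ is defined on $\mfS_{n-k}$ by the same formula. Apply Lemma \ref{LemThin} to $\partial_k\psi$. It gives $\langle jN_j\partial_k\psi,\partial_k\psi\rangle=\|\psi\|^2$ for $d<j\leq n-k-2d$. Since $\sum_jjN_j=n-k$, the same quantities for the remaining $j$ add up to at most $3d$. Therefore
\[
\langle\partial_k\psi,F\partial_k\psi\rangle\leq A+6\delta=O(\delta).
\]
Together with \eqref{Eqw1}, this yields
\begin{equation}\label{Eqw2}
\|w''\|^2\leq\|F\psi\|^2-\|w'\|^2\leq O(\delta A).
\end{equation}

For a principal triple, we have $c(\mu)=c(\lambda)-k(b-u)$, so that $\mcE(\mu)\geq2k(b-u)/n^2$. The integers $b-u$ lie in $[n-k+1,n]$. Thus, for fixed $\lambda$ and $k$,
\[
\sum_u\frac1{\mcE(\mu)}\leq\frac{n^2}{2k}\log\frac n{n-k}=\frac k{q_k}.
\]
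Combining this with \eqref{Eqw2}, we obtain
\[
\sum_\mu\frac{w_\mu^2}{\mcE(\mu)}\leq A+O(\delta A/\varepsilon)=(1+O(p^{-1/3}))A .
\]
Finally, $A\|\psi\|^2=-\langle w,\phi\rangle$, and the Cauchy--Schwarz inequality gives
\[
A^2\|\psi\|^4\leq(1+O(p^{-1/3}))\,A\,(1-\Lambda_n).
\]
This proves the assertion.
\end{proof}

\section{Restricted walks starting at the identity}\label{S4}

This section proves Theorem \ref{ThC}, (ii). Fix a regular permutation $\sigma$ with $\ell(\sigma)\leq n/p^2$. For regular $\pi$, put
\[
G(\pi):=\sum_{m\geq0}\Lambda^{-m}K^m(\pi,[\sigma]),
\]
with $\Lambda<1$ as in \eqref{EqLambda}. By Theorem \ref{ThNorm}, this is a finite class function. It satisfies
\begin{equation}\label{EqSuper}
G\geq\Lambda^{-m}K^mG\qquad(m\geq0).
\end{equation}
We shall bound $G(1)$ from below by applying \eqref{EqSuper} repeatedly.

\subsection{Two elementary estimates}

The first estimate allows us to rearrange a small number of cycles.

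\begin{lemma}\label{LemFuse}
Let $\pi\in\mfS_n$ be regular, and choose $\ell$ of its cycles, of total length $k\geq p$. Let $\pi'$ be a regular permutation obtained by replacing them with two cycles, of lengths $a$ and $k-a$. Then, for some $m$,
\[
K^m(\pi,[\pi'])\geq n^{-C}\exp\big(-C\ell\log(en/\ell)\big).
\]
\end{lemma}

\begin{proof}
Let $a_1\geq\dots\geq a_\ell$ be the lengths. Suppose that the first $i$ cycles have been fused into one cycle whose length $L\geq i$ is prime to $p$. If $p\nmid L+a_{i+1}$, join it to a cycle of length $a_{i+1}$.

Suppose that $p\mid L+a_{i+1}$ and $i+2\leq\ell$. Then $L\geq p/2$. There are at least $L/10$ ways to write $L=L'+L''$ with $L',L''\geq L/3$ such that $L'$, $L''$, $L'+a_{i+1}$, and $L''+a_{i+2}$ are prime to $p$. Make such a cut, join the next two cycles to the two pieces, and join the results. The new length is congruent to $a_{i+2}$, hence prime to $p$.

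A step that absorbs a new cycle has probability at least $i\mu/(Cn^2)$, where $\mu$ is the number of unabsorbed chosen cycles of the required length. Every other step has probability at least $i^2/(Cn^2)$. If $m_j$ is the multiplicity of $j$ among the $a_i$, the product of the numbers $\mu$ is at least $\ell^{-1}\prod_jm_j!$. Moreover, $\ell!/\prod_jm_j!\leq\binom n\ell$, since the left-hand side counts distinct compositions of $k$ into $\ell$ parts. Using $\ell!\geq(\ell/e)^\ell$, we see that the whole procedure has probability at least $n^{-C}\exp(-C\ell\log(en/\ell))$.

We are left with one or two cycles. A single cycle is cut as required. Suppose that the lengths are $a'$ and $k-a'$. If $a'\not\equiv a\pmod p$, cut a piece of length $|a-a'|$ from one cycle and join it to the other. If $a'\equiv a$, do this twice, passing through a length that is not congruent to $0$, $a$, or $k$. These steps, at most four in number, each have probability at least $n^{-2}$.
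\end{proof}

In particular, $G$ is positive. The second estimate is classical (compare \cite{AlKo} and \cite{HaZa}).

\begin{lemma}\label{LemChord}
Multiply a $k$-cycle in $\mfS_k$ by $j$ independent uniform transpositions. Then the product satisfies
\[
\mbE[aN_a]=1-\Big(1-\frac{2a}{k-1}\Big)^j\quad(1\leq a<k),\qquad \mbE[2^\ell]\leq2j+2 .
\]
Hence, as $k\to\infty$, the relative length of the cycle through a uniform point has limiting density $1-(1-2y)^j$ on $(0,1)$. The remaining mass
\[
u_j:=\int_0^1(1-2y)^j\,dy\leq\frac1{j+1}
\]
is the limiting probability that the product is a single cycle.
\end{lemma}

\begin{proof}
Only hook characters are nonzero on a $k$-cycle. The character of $(k-a,1^a)$ has value $(-1)^a$ there, and the walk acts on it by $1-2a/(k-1)$. The hook part of $aN_a$ is $\chi_{(k)}+(-1)^{a-1}\chi_{(k-a,1^a)}$. The hook part of $2^\ell$ is $(k+1)\chi_{(k)}+(k-1)\chi_{(k-1,1)}$, by Schur--Weyl duality. All the assertions follow.
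\end{proof}

\subsection{The random graph}

A {\bf state} is a partition of $\{1,\dots,n\}$ into a {\bf core} and {\bf blocks} of size less than $p$. The initial state $s_0$ has a core of size $\lceil n/p^2\rceil$, and its blocks are singletons. We pass from $s_t$ to $s_{t+1}$ by choosing a uniform pair of distinct points. There are five types of steps:
\begin{itemize}
\item A \emph{chord}: both points lie in the core, and nothing changes.
\item A \emph{leg}: exactly one point lies in the core, and the block of the other is added to the core.
\item A \emph{merger}: the points lie in distinct blocks of total size less than $p$, which are united.
\item An \emph{overflow}: the points lie in distinct blocks of total size at least $p$, which are both added to the core.
\item An \emph{idle step}: the points lie in the same block, and nothing changes.
\end{itemize}
Let $\theta_tn$ be the size of the core of $s_t$, and put $M:=\lfloor n\log p\rfloor$.

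\begin{lemma}\label{LemGraph}
The following assertions hold:
\begin{itemize}
\item[(i)] $\sum_{t<M}\mbE[\log4-\kappa(\theta_t)]\geq(1-O(p^{-1/2}\log p))\,n$.
\item[(ii)] $\mbE[1-\theta_M]=O(p^{-2})$.
\item[(iii)] The expected number of overflows and idle steps up to time $M$ is $O(np^{-3/2})$.
\end{itemize}
\end{lemma}

\begin{proof}
Consider the random graph formed by the chosen pairs. The blocks are its components of size less than $p$ that avoid the initial core. We use the standard description of small components \cite{ErRe}. At time $t=cn/2$, the probability that a given point lies in a block of size $j<p$ is
\[
(1-p^{-2})^j\beta_j(c)+o(1),\qquad\beta_j(c):=\frac{(cj)^{j-1}e^{-cj}}{j!},
\]
where we average over the point. The probability that two random points lie in distinct blocks of sizes $i$ and $j$ is the product of the two corresponding expressions, up to $o(1)$. We have
\[
\beta_j(c)\leq e\,j^{-3/2}(ce^{1-c})^{j-1},\qquad\sum_{j\geq1}\beta_j(c)=1-\vartheta(c),
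\]
where $\vartheta(c)$ is the largest solution of $1-\vartheta=e^{-c\vartheta}$. It follows that
\[
\vartheta(c)-o(1)\leq\mbE\theta_t\leq\vartheta(c)+O(p^{-1/2}).
\]
Since $1-\vartheta(2\log p)=O(p^{-2})$, this proves (ii).

For $0<x<1$, the inequality $\vartheta(c)<x$ is equivalent to $c<-\log(1-x)/x=2x/q(x)$. Therefore
\[
\frac12\int_0^{2\log p}\big(\log4-\kappa(\vartheta(c))\big)\,dc=\int_0^1\min\Big(\frac{q(x)\log p}{x},\,1\Big)\,dx\geq\vartheta(2\log p).
\]
As $\kappa$ is increasing, concave, and $2$-Lipschitz, assertion (i) follows.

Finally, $\sum_{i,j<p\leq i+j}(ij)^{-3/2}=O(1/p)$. So the probability of an overflow at time $cn/2$ is $O(p^{-1}(ce^{1-c})^{p-2})+o(1)$. The integral of $(ce^{1-c})^{p-2}$ over $c>0$ is $O(p^{-1/2})$, and an idle step has probability $o(1)$. This proves (iii).
\end{proof}

We divide the process into {\bf rounds}. Put
\[
T:=\lfloor p^{11/10}\rfloor,\qquad S:=\lfloor p^{9/10}\rfloor .
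\]
A round starting from a state $s$ with core of size $\theta n$ ends as soon as one of the following occurs:
\begin{itemize}
\item[(1)] the round has $T$ steps, or time $M$ is reached;
\item[(2)] the step just taken is an overflow or an idle step;
\item[(3)] $\theta<p^{-1/5}$, and the round contains more than $p^{19/20}$ chords and legs;
\item[(4)] $\theta\geq p^{-1/5}$, the round has at least $S$ steps, and its last $S$ steps contain fewer than $p^{2/5}$ chords.
\end{itemize}
By Chernoff's bound, (3) or (4) occurs with probability at most $p^{-2}$.

The {\bf record} $\omega$ of a round lists the types of its steps and the blocks involved. We write $|\omega|$ for its number of steps, $s_\omega$ for its final state, and $\Pr(\omega)$ for its probability, given the starting state and time.

\subsection{Edge numberings attached to a round}

A regular permutation is {\bf adapted} to a state if every block is a cycle and the core is the union of two cycles, one of which has length in $[np^{-5},2np^{-5}]$. This short cycle is called the \emph{reserve}. Let $\Phi(s)>0$ be the minimum of $G$ over the permutations adapted to $s$.

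Fix a round starting at $s$, a permutation $\pi$ adapted to $s$, and a record $\omega$. We multiply $\pi$ by a random sequence of transpositions in three stages. Each transposition is chosen uniformly among those with the stated effect.
\begin{itemize}
\item[(I)] Cut a new reserve, of length in $[np^{-5},2np^{-5}]$, from the long cycle of the core. Then join the old reserve to the rest of that cycle. From now on, the complement of the new reserve in the current core is called the \emph{body}.
\item[(II)] Follow $\omega$. For a chord, transpose two points of the body. For a leg, transpose a point of the block with a point of the body. For a merger, join the two blocks. Treat an overflow as two legs, and omit an idle step.
\item[(III)] Join the cycles of the body into one, in a prescribed order.
\end{itemize}
Let $\mcA_\omega$ be the set of possible sequences for which all intermediate permutations are regular. Each of them has at least $|\omega|$ terms and ends at a permutation adapted to $s_\omega$.

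Label the two pieces of each cut in stage (II) at random. The {\bf history} specifies which cycles are cut, are joined, or receive a leg. It is a trivalent graph whose edges are the cycles. Let $z_0$ be the length of the new reserve, and let $z_1,\dots,z_c$ be the lengths of the first pieces of the subsequent cuts. Given $\omega$ and the history, the length of each cycle is an affine form in $z_0,\dots,z_c$ with integer coefficients. Different edges may carry the same form. Denote by
\[
Z
\]
the number of \emph{distinct} forms carried by the cycles of the body in stage (II).

Legs add a bounded number of points to the body when $p$ is fixed. With probability $1-o(1)$, no later chord or leg chooses one of these as its point in the body. Hence the cycles of the body correspond to those produced by the chords alone, with lengths differing by a bounded amount. We may therefore apply Lemma \ref{LemChord} to them, with errors $o(1)$.

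\begin{prop}\label{PropFlow}
For every record $\omega$, we have
\[
\sum_{\mathbf t\in\mcA_\omega}\tbinom n2^{-|\mathbf t|}\geq\Pr(\omega)\cdot\exp\Big(-(1+O(p^{-1/20}))\frac{\mbE[Z\mid\omega]}p-O(\log^2p)\Big),
\]
where $|\mathbf t|$ is the number of terms of $\mathbf t$.
\end{prop}

\begin{proof}
All probabilities in this proof, except $\Pr(\omega)$, refer to the three-stage procedure for the fixed record $\omega$.

We first attach a cut to each cycle of the body. Go backward in time, keeping a collection of cycles whose total length differs from that of the given cycle by a constant. Undoing a join replaces a member by its two parts. Undoing a leg replaces a member by the cycle to which the block was attached. Undoing a cut with both pieces in the collection replaces them by their union. Stop at the first cut having exactly one piece in the collection. If no such cut occurs in stage (II), the collection becomes the entire body, and we take the cut of stage (I).

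We call the cut so obtained the \emph{last cut} of the cycle. If it has index $i$, then the form of the cycle is
\begin{equation}\label{EqTri}
\pm z_i+(\text{an affine form in }z_0,\dots,z_{i-1}).
\end{equation}
The cycles created in stage (I) also have this shape, with $i=0$. Let $D_i$ be the number of distinct forms of index $i$, over all three stages.

Call a cycle \emph{old} if it is created at a step $t>S$ of $\omega$ and its last cut occurs no later than step $t-S$. Suppose that $\theta\geq p^{-1/5}$, and put $\eta:=p^{-1/5}$. We claim that the expected number of old cycles is $O(T\eta)=O(p^{9/10})$.

By rule (4), the steps in $(t-S,t]$ include at least $p^{2/5}-1$ chords. An old cycle created at step $t$ comes from a union of cycles at time $t-S$ that is crossed by none of these chords. By Lemma \ref{LemChord}, the expected number of unions at that time is $O(T)$. Thus an old cycle of relative length in $[\eta,1-\eta]$ is created at step $t$ with probability at most
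\[
O(T)\cdot(1-\eta/2)^{p^{2/5}-1}=O(\eta).
\]
By the same lemma, a cycle of relative length greater than $1-\eta$ exists at time $t$ with probability $O(\eta)$. To create a cycle of relative length less than $\eta$, the step must either hit such a cycle or choose two points within relative distance $\eta$ along a cycle. This also has probability $O(\eta)$. Each step creates at most two cycles, so the claim follows.

Let $\mcG$ be the event that the following conditions hold:
\begin{itemize}
\item at the end of stage (II), the body has at most $3\log_2p$ cycles, each of relative length at least $p^{-2}$;
\item if $\theta\geq p^{-1/5}$, there are at most $p^{19/20}$ old cycles.
\end{itemize}
By Lemma \ref{LemChord}, the first condition fails with probability $O(Tp^{-2})$. So Markov's inequality gives $\Pr(\mcG)\geq1-O(p^{-1/20})$. On $\mcG$, we have
\[
D_i=O(p^{19/20})\ \text{ for all }i,\qquad\sum_iD_i\leq Z+O(\log p).
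\]
For $\theta<p^{-1/5}$, the first bound follows from rule (3). Otherwise it holds because only $O(S)$ cycles that are not old have a given last cut.

Now choose the residues of $z_0,z_1,\dots$ modulo $p$ in this order. By \eqref{EqTri}, at most $D_i$ residues of $z_i$ make a form of index $i$ vanish. Hence, for a history occurring in $\mcG$, the proportion of residue vectors for which no edge is numbered $0$ is at least
\begin{equation}\label{EqGreedy}
\prod_i\Big(1-\frac{D_i}p\Big)\geq\frac12\exp\Big(-(1+O(p^{-1/20}))\frac Zp\Big).
\end{equation}

The residues are asymptotically equidistributed. Indeed, suppose that the body has $k$ points. A chord cuts a first piece of given length from a cycle of length $L$ with probability $L/(k(k-1))$. It joins two cycles of lengths $L,L'$ with probability $2LL'/(k(k-1))$. A leg hits a cycle of length $L$ with probability $L/k$. Thus the probability of a given history with given $z=(z_0,\dots,z_c)$ is $n^{-c-1}$ times a bounded Lipschitz function of $z/n$ on a convex polytope. The bounds, and the number of histories, depend only on $p$. For each history, the event $\mcG$ cuts out a smaller, possibly empty, polytope. So its probability is shared equally among the classes of $z$ modulo $p$, up to $o(1)$.

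By \eqref{EqGreedy} and Jensen's inequality conditional on $\mcG$, it follows that
\begin{equation}\label{EqSuccess}
\Pr(\mcG\cap\mcA_\omega)\geq\frac14\exp\Big(-(1+O(p^{-1/20}))\frac{\mbE[Z\mid\omega]}p\Big).
\end{equation}

It remains to compare the probability of a sequence $\mathbf t$ with $\binom n2^{-|\mathbf t|}$. The latter divided by the former is the product, over all terms, of the proportion of transpositions that were allowed. Stage (I) contributes at least $p^{-C}$. Stage (II) contributes at least $p^{-C}\Pr(\omega)$: avoiding the reserve costs a factor $(1-O(p^{-3}))^{T}$, and the single possible overflow costs a factor $p^{-C}$. On $\mcG$, stage (III) contributes at least $\exp(-O(\log^2p))$. Together with \eqref{EqSuccess}, this proves the assertion.
\end{proof}

\subsection{The number of distinct forms}

The following estimate is where the function $q$ of Section \ref{S3} reappears.

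\begin{prop}\label{PropForms}
For a round starting with a core of size $\theta n$, we have $\mbE Z\leq T\kappa(\theta)+O(S)$.
\end{prop}

\begin{proof}
Run the unrestricted transposition walk for $T$ steps, starting from a permutation whose cycles are the core and the blocks. Consider only the cycles meeting the initial core. Identify two occurrences of a cycle if they have the same underlying set and no transposition between them has exactly one point in this set. Let $Z'$ be the number of classes.

Identified occurrences carry the same form. Given the record, the limiting law of the history does not depend on the size of the body, by the formulas in the preceding proof. Stopping early only decreases the count, and a final overflow adds at most two forms. Hence $\mbE Z\leq\mbE Z'+3$.

We count each class at its last occurrence. Consider a cycle of length $xn$, where $0<x<1$. By Lemma \ref{LemChord}, the limiting probability that its class occurs again $m$ steps later is
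\[
\sum_j\binom mjx^{2j}(1-x)^{2(m-j)}u_j=\int_0^1\big((1-x)^2+x^2(1-2y)\big)^m\,dy .
\]
The sum of these numbers over $m\geq0$ is
\[
\int_0^1\frac{dy}{2x(1-x+xy)}=\frac1{q(x)}.
\]
The occurrences form a renewal process. So, in the limit, the probability that there is no further occurrence is $q(x)$.

If there is a next occurrence and it comes after more than $S$ steps, then the first transposition lies inside the set, and the following $S-1$ do not cross it. Therefore the probability of no occurrence within the next $S$ steps is at most $f(x)+o(1)$, where
\[
f(x):=q(x)+x^2(1-2x(1-x))^{S-1}.
\]
The error is uniform in $x\in(0,1]$, since this probability is also at most $2x+o(1)$. Note that $f(x)\leq3x$ and $\int_0^\theta f(x)\,dx/x\leq\kappa(\theta)+O(1/S)$.

Suppose that $j$ of the first $t$ transpositions have both points in the initial core. By Lemma \ref{LemChord}, the expected sum of $f$ over the cycles at time $t$ is, up to $o(1)$,
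\[
\int_0^\theta\Big(1-\Big(1-\frac{2x}\theta\Big)^j\Big)\frac{f(x)}x\,dx+u_jf(\theta)\leq\kappa(\theta)+O(1/S)+\frac{6\theta}{j+1}.
\]
The number $j$ is binomial with parameters $t$ and $\theta^2+o(1)$. Hence
\[
\mbE\Big[\frac\theta{j+1}\Big]\leq\min\Big(\theta,\frac1{\theta(t+1)}\Big)+o(1)\leq(t+1)^{-1/2}+o(1).
\]
Summing over $t\leq T-S$, we find that the expected number of classes whose last occurrence is in this range is at most $T\kappa(\theta)+O(T/S+\sqrt T)$.

Every other class is either present at time $T-S$ or created later. By Lemma \ref{LemChord}, the expected number of these is at most $O(\log p)+2S$. This completes the proof.
\end{proof}

\subsection{The lower bound}

\begin{thm}[cf. Theorem \ref{ThC}, (ii)]\label{ThGreen}
We have
\[
\sum_{m\geq0}\Lambda^{-m}K^m(1,\sigma)\geq\frac1{n!}\cdot\exp\Big((1-p^{-1/24})\cdot\frac np\Big).
\]
\end{thm}

\begin{proof}
Consider one round starting at $s$, and take $\pi$ adapted to $s$ with $G(\pi)=\Phi(s)$. The sequences in the sets $\mcA_\omega$ have $O(T)$ terms. A given sequence belongs to at most $3T$ of these sets, because it determines $\omega$ once we know $|\omega|$ and whether the last step is an overflow, an idle step, or neither. Summing \eqref{EqSuper} over the possible lengths, we get
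\[
\Phi(s)\geq p^{-C}\sum_\omega\Lambda^{-|\omega|}\,\Phi(s_\omega)\sum_{\mathbf t\in\mcA_\omega}\tbinom n2^{-|\mathbf t|}.
\]
Propositions \ref{PropFlow} and \ref{PropForms} and Jensen's inequality now give
\begin{equation}\label{EqRound}
\log\Phi(s)\geq\mbE\big[\log\Phi(s_\omega)-|\omega|\log\Lambda\big]-\frac{T\kappa(\theta)}p-O(p^{1/20}).
\end{equation}

Let $Q$ be the number of rounds up to time $M$, and let $Q'$ be the number of those with fewer than $T$ steps. We have $Q\leq M/T+Q'$. Lemma \ref{LemGraph}, (iii), gives $\mbE Q'\leq O(np^{-3/2})+p^{-2}\,\mbE Q$. Hence
\[
\mbE Q=O(np^{-11/10}\log p),\qquad\mbE Q'=O(np^{-3/2}).
\]
Since $\theta_t$ is nondecreasing, the sum of $T\kappa(\theta)$ over all rounds is at most $\sum_{t<M}\kappa(\theta_t)+2TQ'$. We add the inequalities \eqref{EqRound} over the rounds and use \eqref{EqLambda} and Lemma \ref{LemGraph}, (i). The result is
\begin{equation}\label{EqGain}
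\log\Phi(s_0)\geq\mbE\log\Phi(s_M)+\big(1-O(p^{-1/20}\log p)\big)\frac np .
\end{equation}

It remains to treat the beginning and the end. Put $E:=np^{-2}\log p$, and fix a regular permutation $\pi_0$ with two cycles. Lemma \ref{LemFuse}, applied to the points of the initial core, gives
\[
\log G(1)\geq\log\Phi(s_0)-O(E).
\]
A permutation adapted to $s_M$ has at most $(1-\theta_M)n+2$ cycles. The function $\ell\log(en/\ell)$ is increasing and concave on $[1,n]$. So Lemma \ref{LemFuse} and Lemma \ref{LemGraph}, (ii), give
\[
\mbE\log\Phi(s_M)\geq\log G(\pi_0)-O(E).
\]
Finally, the symmetry of $K$ implies $\sharp[\pi_0]\cdot K^m(\pi_0,[\sigma])=\sharp[\sigma]\cdot K^m(\sigma,[\pi_0])$. Applying Lemma \ref{LemFuse} to $\sigma$, we obtain
\[
\log G(\pi_0)\geq\log(\sharp[\sigma]/n!)-O(E).
\]
Since $G(1)=\sharp[\sigma]\cdot\sum_m\Lambda^{-m}K^m(1,\sigma)$, these three inequalities and \eqref{EqGain} prove the theorem.
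\end{proof}

\section{Counting tame covers}\label{S5}

In this final section, we combine the geometric comparison with the two estimates for the walk.

\subsection{Proof of the main theorem}

\begin{thm}[cf. Theorem \ref{ThA}]\label{ThMain}
Suppose that $g\leq1$, that $p$ is larger than an absolute constant, and that $n$ is sufficiently large in terms of $p$ and $r$. Then
\[
h_n(U)\leq\exp\Big(-(1-p^{-1/25})\cdot\frac{\chi n}p\Big)\cdot(n!)^{\chi+1}.
\]
\end{thm}

\begin{proof}
Let $h'$ be the number of homomorphisms $\rho$ with $\ell(\rho(\gamma_i))\leq n/p^2$ for all $i\leq\chi$. For such $\rho$, each $\rho(\gamma_i)$ is regular, and $K^m(1,\rho(\gamma_i))=0$ for $m\leq1$. Multiply the inequality of Theorem \ref{ThComp} by $\Lambda^{-m}$ and sum over $m_1,\dots,m_\chi\geq2$. By Theorem \ref{ThGreen}, we get
\[
h'\cdot(n!)^{-\chi}\cdot\exp\Big((1-p^{-1/24})\frac{\chi n}p\Big)\leq P(n)\cdot n!\cdot(1-\Lambda_n/\Lambda)^{-\chi}.
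\]
Theorem \ref{ThNorm} shows that $1-\Lambda_n/\Lambda\geq p^{-5/4}/2$. Moreover, $P(n)=e^{O(\sqrt n)}$. Thus $h'$ is at most half of the asserted bound for large $n$.

We bound the remaining homomorphisms by their counterparts in characteristic zero. For given $i$ and $\sigma$, at most $P(n)(n!)^\chi$ of these send $\gamma_i$ to $\sigma$. Indeed, $\gamma_i$ is part of a free basis unless $(g,r)=(1,1)$, and in that case the number is $n!\sum_\lambda\chi_\lambda(\sigma)/\chi_\lambda(1)$ by Frobenius's formula.

The mean of $n^{\ell(\sigma)}$ over $\mfS_n$ is $\binom{2n-1}n\leq4^n$. So the proportion of permutations with more than $n/p^2$ cycles is at most $4^nn^{-n/p^2}$. This decays faster than any exponential, and the assertion follows.
\end{proof}

\subsection{Subgroup growth and good reduction}

Fix an embedding $\overline{\mathbb Q}\hookrightarrow\overline{\mathbb Q}_p$. A Belyi map has {\bf good reduction at $p$} if it is the lift of a tame cover of $\mathbb P^1\setminus\{0,1,\infty\}$ over $\overline{\mathbb F}_p$.

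\begin{cor}\label{CorMain}
Let $p\geq p_0$ be fixed, and put $c_p:=(1-p^{-1/25})/p$. Then the following assertions hold as $n\to\infty$:
\begin{itemize}
\item[(i)] If $g\leq1$, the number of open subgroups of index $n$ in $\pi_1^{\mathrm t}(U)$ is at most $e^{-(c_p\chi-o(1))n}$ times the corresponding number in characteristic zero.
\item[(ii)] The proportion of Belyi maps of degree $n$ with good reduction at $p$ is at most $e^{-(c_p-o(1))n}$.
\item[(iii)] The same bound holds among the Belyi maps whose ramification indices are all prime to $p$. For odd $n$, it also holds among those totally ramified over $0$, $1$, and $\infty$.
\end{itemize}
\end{cor}

\begin{proof}
The number of subgroups of index $n$ is the number of transitive homomorphisms to $\mfS_n$ divided by $(n-1)!$. Almost all homomorphisms from a free group of rank at least two are transitive \cite{Dix}. So (i) follows from Theorem \ref{ThMain}. An isomorphism class of Belyi maps corresponds to between $(n-1)!$ and $n!$ homomorphisms, which gives (ii).

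For (iii), it suffices to show that each class of maps accounts for at least $n^{-C}(n!)^2$ transitive homomorphisms. If $n$ is odd, Frobenius's formula shows that there are $2((n-1)!)^2/(n+1)$ triples of $n$-cycles with product $1$. This settles the totally ramified case.

For the other class, choose $a\in\{1,2,3\}$ with $p\nmid n-a$. Let $\mathcal C$ be the conjugacy class of type $(n-a,a)$. Fix an even regular class $\mathcal C'$ whose type consists of one part $n-b$ and fixed points, where $4\leq b\leq7$. Both classes have at least $n!/(Cn)$ elements. Irreducible characters are bounded on them by an absolute constant, by the Murnaghan--Nakayama rule. Moreover, $\sum\chi_\lambda(1)^{-1}\to0$, where the sum runs over the nonlinear characters \cite{LiSh}. Frobenius's formula therefore gives $(2+o(1))(\sharp\mathcal C)^2\,\sharp\mathcal C'/n!$ triples in $\mathcal C\times\mathcal C\times\mathcal C'$ with product $1$.

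An intransitive triple has an orbit of size $a$, on which its first two members are mutually inverse $a$-cycles and its third member is trivial. Apply the same formula in $\mfS_{n-a}$ and sum over the $\binom na$ possible orbits. This shows that the intransitive triples form a proportion $O(n^{-a})$ of the total. The proof is complete.
\end{proof}

\end{document}
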